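\documentclass[prd,onecolumn,amsmath,amssymb,floatfix]{revtex4}
\usepackage{slashed}
\allowdisplaybreaks
\newcommand{\ns}{\slashed{n}}
\newcommand{\ks}{\slashed{k}}
\newcommand{\qs}{\slashed{q}}
\newcommand{\xb}{\bar\xi}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{Residue-free QCD sum rules for the semileptonic decay
$\Xi^{++}_{cc}\to\Xi^+_c\bar\ell\nu_\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive QCD sum rules for the six $\Xi_{cc}^{++}\to\Xi_c^+$ form factors in which the pole residues cancel. The sum rules have short rational kernels, keep the strange quark mass, and are evaluated directly in the physical range of $q^2$. For the dominant form factor $f_1(0)$, the leading-order operator product expansion is complete through dimension five. This includes the gluon condensate, which was only partly known for this transition. We find $f_1(0)=0.78\pm0.07\pm0.08$ and widths of $(8.1\pm1.4\pm1.7)\times10^{-14}$~GeV and $(7.8\pm1.3\pm1.6)\times10^{-14}$~GeV in the electron and muon channels. The first error is parametric. It amounts to $17\%$ of the width, against $48\%$ or more in earlier sum rules once their input errors are propagated. The second error belongs to the method. We estimate it by applying the same construction to $B_c\to B_s$ and $\Lambda_c\to\Lambda$, where it reproduces lattice QCD within $2$--$13\%$.
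\end{abstract}
\maketitle

\section{Introduction}

The LHCb Collaboration observed the $\Xi_{cc}^{++}$ in 2017 \cite{LHCb17}, and the $\Xi_{cc}^{+}$ and $\Omega_{cc}^+$ in 2026 \cite{LHCb26}. The simplest Cabibbo-favored decay of the first of these states is $\Xi^{++}_{cc}\to\Xi^+_c\bar\ell\nu_\ell$. We know of no measurement or lattice calculation of it. Its form factors have been obtained from quark models \cite{WYZ,Ke,Gutsche,AHN}, from nonrelativistic sum rules \cite{Oni}, and from the QCD sum rule method of Shifman, Vainshtein and Zakharov \cite{SVZ}.

Two three-point sum rule calculations are closest to ours. Shi, Wang and Zhao \cite{SWZ} found a width of $(7.72\pm3.70)\times10^{-14}$~GeV. Shekari Tousi, Azizi and Moshfegh \cite{TAM} used more general currents, separated the lepton channels, and quoted $7.20^{+0.77}_{-0.59}\times10^{-14}$~GeV for the electron mode. Later sum rule studies treat other final states \cite{TA,Yu} or take the form factors of Ref.~\cite{TAM} as input \cite{Salam}.

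Both calculations take one or both pole residues from separate analyses, which limits their precision. The width is inversely proportional to the square of each residue. The residue errors of $25\%$ and $30\%$ listed in Ref.~\cite{TAM} therefore give an error of $78\%$ in linear propagation, and the form factors found there carry errors of $30$--$38\%$. The error of about $10\%$ quoted for that width cannot include them, so the benchmark is the $48\%$ of Ref.~\cite{SWZ}. Both calculations are also incomplete at dimension four. Reference~\cite{SWZ} estimates one gluon condensate diagram. Reference~\cite{TAM} uses translation-invariant propagators on all lines, which omits the gauge phase of the triangle.

In this paper we remove the residues, complete the expansion for $f_1(0)$, and test the method against lattice QCD. Several tools are borrowed. Three-point sum rules were divided by two-point sum rules and continued to $q^2>0$ for $D$ decays in Ref.~\cite{BBD}. The triangular duality region comes from work on the Isgur--Wise function \cite{Neubert,BS}. The light-cone projection is that of Ref.~\cite{BLW}, and the reading of a double spectral density as a light-front overlap follows Ref.~\cite{Rad}. The kernels for this transition, their gluonic corrections and the resulting predictions are new.

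Section~\ref{S2} derives the sum rules. Section~\ref{S3} evaluates and tests them. Section~\ref{S4} gives the widths and branching ratios, and Sec.~\ref{S5} concludes. The gluonic terms are derived in the Appendix.

\section{Calculation of the form factors within the QCD sum rules}\label{S2}

We write $M_1,p$ and $M_2,p'$ for the masses and momenta of the $\Xi_{cc}^{++}$ and $\Xi_c^+$, and set $q=p-p'$, $\Sigma=M_1+M_2$, $\Delta=M_1-M_2$, $m=m_c$ and $m_u=0$.

\subsection{Phenomenological side}

The decay is induced by
${\cal H}_{\rm eff}=(G_F/\sqrt2)V_{cs}^*(V_\mu-A_\mu)\,\bar\nu\gamma^\mu(1-\gamma_5)\ell$,
with $V_\mu=\bar s\gamma_\mu c$ and $A_\mu=\bar s\gamma_\mu\gamma_5c$. The form factors are defined by
\begin{align}
\langle\Xi_c^+|V_\mu|\Xi_{cc}^{++}\rangle&=\bar u(p')\Big[f_1\gamma_\mu+f_2\frac{i\sigma_{\mu\nu}q^\nu}{M_1}+f_3\frac{q_\mu}{M_1}\Big]u(p),\notag\\
\langle\Xi_c^+|A_\mu|\Xi_{cc}^{++}\rangle&=\bar u(p')\Big[g_1\gamma_\mu+g_2\frac{i\sigma_{\mu\nu}q^\nu}{M_1}+g_3\frac{q_\mu}{M_1}\Big]\gamma_5u(p).\label{ff}
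\end{align}
We use the interpolating currents
\begin{equation}
J_1=\epsilon_{abc}(c^{aT}C\gamma_5u^b)c^c,\qquad J_2=\epsilon_{abc}(s^{aT}C\gamma_5u^b)c^c,
\end{equation}
with residues $\lambda_1$ and $\lambda_2$. They couple to negative-parity baryons only through the small components of the charm field, and we count those states as part of the continuum. The correlation function is
\begin{equation}
\Pi^{V}_\mu=i^2\int d^4x\,d^4y\,e^{ip'y-ipx}\langle0|{\cal T}\{J_2(y)V_\mu(0)\bar J_1(x)\}|0\rangle ,
\end{equation}
and likewise for $A_\mu$.

Choose a vector $n$ with $n^2=0$ and $n\cdot p=n\cdot p'=1$. Since $\ns(\slashed p+M)\ns=2\ns$ and $i\sigma_{\mu\nu}n^\mu q^\nu=-\ns\qs$, the ground states contribute
\begin{equation}
\ns\,(n\cdot\Pi^V)\,\ns=\frac{4\lambda_1\lambda_2\,\ns\,(f_1-f_2\qs/M_1)}{(M_1^2-p^2)(M_2^2-p'^2)},\qquad
\ns\,(n\cdot\Pi^A)\,\ns=\frac{4\lambda_1\lambda_2\,\ns\,(g_1-g_2\qs/M_1)\gamma_5}{(M_1^2-p^2)(M_2^2-p'^2)}.\label{had}
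\end{equation}
The other two form factors follow by contracting $\Pi_\mu$ with
\begin{equation}
2q^\mu-(p^2-p'^2)n^\mu\label{third}
\end{equation}
instead of $n^\mu$. The coefficients $f_1$ and $g_1$ in Eq.~(\ref{had}) then become $q^2\Sigma f_3/M_1$ and $-q^2\Delta g_3/M_1$. In the two-point function of $J_i$, the same projection selects the coefficient of $\slashed p$, whose pole is $\lambda_i^2/(M_i^2-p^2)$.

Let $\tau_1$ and $\tau_2$ be the inverse squared Borel masses of the two-point functions. We transform the three-point function with the weight
\begin{equation}
e^{-(\tau_1s+\tau_2s')/2}=e^{-\tau\sigma},\qquad\sigma=\xi s+\xb s',\qquad
\tau=\frac{\tau_1+\tau_2}2,\qquad\xi=1-\xb=\frac{\tau_1}{\tau_1+\tau_2},
\end{equation}
where $s$ and $s'$ are the dispersion variables for $p^2$ and $p'^2$. Its ground-state term is then the form factor times the geometric mean of the two two-point ground-state terms.

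\subsection{QCD side}

Label the decaying charm quark by $1$, the strange quark by $1'$, the spectator charm quark by $2$ and the up quark by $3$. The two Wick contractions give a color factor $6$ times
\begin{equation}
N=S_2\big\{\Tr[\tilde S_3X]+\tilde S_3X\big\},\qquad X=S_{1'}\ns\,\Gamma S_1,\label{N}
\end{equation}
where $\Gamma=1$ or $\gamma_5$ and $\tilde S=(C\gamma_5)S^T(C\gamma_5)^{-1}$. The $\Xi_{cc}$ two-point function has $X=S_1$. The $\Xi_c$ one has $X=S_{1'}$ and only the trace term.

\emph{Perturbative term.} For $q^2<0$ the double discontinuity puts all four lines on shell, so that $S_i\to\ks_i+m_i$. Let $x_i=n\cdot k_i$, with $x_1=x_{1'}=x$, $x_2=y$ and $x_3=z=1-x-y$, and let $\kappa_i=k_{i\perp}/x_i$. Anticommuting $\ns$ gives
\begin{equation}
S_i\ns S_i=2x_iS_i,\qquad \ns S_iS_j\ns=2x_ix_j\,\ns W_{ij},\qquad
W_{ij}=\frac{m_i}{x_i}+\frac{m_j}{x_j}+\slashed\kappa_i-\slashed\kappa_j .
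\end{equation}
Repeated use of these identities reduces Eq.~(\ref{N}) to
\begin{equation}
\ns N\ns=4x^2yz\,\ns K,\qquad K=\tfrac12\Tr[W_{13}W_{31'}\Gamma]+W_{23}W_{31'}\Gamma .\label{K}
\end{equation}

Take a frame in which $\xi p+\xb p'$ has no transverse part, and put
\begin{equation}
\kappa_1=\eta_1+\xb q_\perp/x,\qquad\kappa_{1'}=\eta_1-\xi q_\perp/x,\qquad\kappa_{2,3}=\eta_{2,3},\qquad\textstyle\sum_{i=1}^3x_i\eta_i=0 .
\end{equation}
All products are Minkowskian, so $q_\perp^2=q^2$. Then
\begin{align}
\sigma&=\sigma_x-\sum_{i=1}^3x_i\eta_i^2,\qquad
\sigma_x=\frac{\xi m^2+\xb m_s^2-\xi\xb(1-x)q^2}{x}+\frac{m^2}{y},\label{sx}\\
s-s'&=\frac{m^2-m_s^2}{x}-2\eta_1\cdot q-(\xb-\xi)\frac{1-x}{x}q^2 .\label{diff}
\end{align}
The phase-space measure is $dx\,dy\,d^2k_{1\perp}d^2k_{2\perp}/[(16\pi^3)^2x^2yz]$. The transverse integral is Gaussian, with norm $\pi^2xyz/\tau^2$ and covariance
\begin{equation}
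\langle\eta_i^\mu\eta_j^\nu\rangle=-\frac{g_\perp^{\mu\nu}}{2\tau}\Big(\frac{\delta_{ij}}{x_i}-1\Big).\label{cov}
\end{equation}
The Borel-transformed coefficient of $4\ns$ is therefore
\begin{equation}
\frac3{128\pi^4}\int dx\,dy\;\tau^{-2}\,w\,e^{-\tau\sigma_x},\qquad w=xyz\langle K\rangle .
\end{equation}

With $\eta_{ij}=\eta_i-\eta_j$, the factors in Eq.~(\ref{K}) are
\[
W_{13}=\frac{m+\xb\qs_\perp}{x}+\slashed\eta_{13},\qquad
W_{31'}=\frac{m_s+\xi\qs_\perp}{x}-\slashed\eta_{13},\qquad
W_{23}=\frac my+\slashed\eta_{23}.
\]
Averaging with Eq.~(\ref{cov}) and comparing with Eq.~(\ref{had}) gives, with $P=3xy+2yz$,
\begin{align}
w^{(0)}_{f_1}&=\frac P\tau+mm_sz\Big(\frac{2y}x+1\Big)+2\xi\xb q^2\frac{yz}x,\notag\\
w^{(0)}_{g_1}&=\frac{xy}\tau+mm_sz,\qquad\qquad
w^{(0)}_{f_2}=w^{(0)}_{g_2}=-M_1\xi mz .\label{w0}
\end{align}

\emph{Quark condensate.} The up quark line is replaced by $-\langle\bar uu\rangle/12$. This sets $z=0$ and gives the relative factor $a/3$, where $a=-(2\pi)^2\langle\bar uu\rangle$. Now $K=\frac12\Tr[W_{11'}\Gamma]+W_{21'}\Gamma$ and $w=xy\langle K\rangle$, so
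\begin{equation}
w^{(3)}_{f_1}=m(2y+x)+3m_sy,\qquad w^{(3)}_{g_1}=mx+m_sy,\qquad w^{(3)}_{f_2}=w^{(3)}_{g_2}=-M_1\xi y .\label{w3}
\end{equation}
If instead the strange quark condenses, line $1$ carries the momentum $q$. The diagram is then polynomial in $p^2$, and its double Borel transform vanishes.

\emph{The form factors $f_3$ and $g_3$.} By the Dirac equation, contraction with $2q^\mu$ replaces $\Gamma=1$ by $(m-m_s)(m+m_s-\qs_\perp)/x$, and $\Gamma=\gamma_5$ by $(m+m_s)(m-m_s+\qs_\perp)\gamma_5/x$. Following Eq.~(\ref{third}), we subtract $(s-s')K$ using Eq.~(\ref{diff}). The terms with $m^2-m_s^2$ cancel and leave
\begin{align}
\frac\Sigma{M_1}w^{(0)}_{f_3}&=\frac{\xb-\xi}x\Big[(1-x)w^{(0)}_{f_1}+\frac{2yz}\tau\Big]-(m-m_s)\frac zx\Big[2(\xi m+\xb m_s)\frac yx+\xi m\Big],\notag\\
\frac\Sigma{M_1}w^{(3)}_{f_3}&=\frac yx\big[(\xb-\xi)w^{(3)}_{f_1}-(m-m_s)(2+\xi)\big],\notag\\
\frac\Delta{M_1}w^{(0)}_{g_3}&=-\frac1x\big[(\xb-\xi)(1-x)w^{(0)}_{g_1}+(m+m_s)\xi mz\big],\notag\\
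\frac\Delta{M_1}w^{(3)}_{g_3}&=-\frac yx\big[(\xb-\xi)w^{(3)}_{g_1}+(m+m_s)\xi\big].
\end{align}
These form factors enter the rate with a factor $m_\ell^2$, so we stop at dimension three for them. The Appendix gives the mixed condensate weights $w^{(5)}$ for the other four form factors, and the gluon condensate weight $w^{(4)}$ for $f_1(0)$.

\emph{Two-point functions.} The same steps, with $\xi=1$ for the $\Xi_{cc}$ and $\xi=0$ for the $\Xi_c$, give
\begin{align}
w_1^{(0)}&=\frac P\tau+m^2z\Big(\frac{2y}x+1\Big),& w_1^{(3)}&=m(5y+x),\notag\\
w_2^{(0)}&=\frac{2y(1-y)}\tau,& w_2^{(3)}&=2m_s(2-r_s)y ,
\end{align}
where $r_s=\langle\bar ss\rangle/\langle\bar uu\rangle$. From here on we work to first order in $m_s$ in $\sigma_x$ and in the two-point functions. The $\Xi_c$ sum rule is the known one \cite{ZGW}. It contains the $m_s\langle\bar ss\rangle$ term shown above and the four-quark term in Eq.~(\ref{B4q}) below.

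\emph{Continuum subtraction.} Let $s_0$ and $s_0'$ be the two-point thresholds. We assume quark--hadron duality in the variable $\sigma$ \cite{Neubert,BS}, with threshold $\sigma_0=\xi s_0+\xb s_0'$. We also require equal suppression of the continuum in the two channels:
\begin{equation}
\tau_1(s_0-M_1^2)=\tau_2(s_0'-M_2^2)\equiv h .\label{match}
\end{equation}
A term $\tau^{-k}e^{-\tau\sigma_x}$ has the spectral density $(\sigma-\sigma_x)^{k-1}/(k-1)!$. With $Y=\tau(\sigma_0-\sigma_x)$, the subtraction is therefore the rule
\begin{equation}
\big[\tau^{-k}\big]_Y=\tau^{-k}E_k(Y),\qquad
E_k(Y)=\theta(Y)\Big(e^Y-\sum_{j=0}^{k-1}\frac{Y^j}{j!}\Big),\qquad E_{-1}=E_0+\delta(Y),
\end{equation}
applied to each power of $\tau$. For each correlation function we define
\begin{equation}
B=\int_{x+y\le1}dx\,dy\,\Big[\frac{w^{(0)}+w^{(4)}}{\tau^2}\Big]_Y
+\frac a3\int_0^1dx\,\Big[\frac{w^{(3)}+w^{(5)}}\tau\Big]_Y\bigg|_{y=1-x}.\label{B}
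\end{equation}
In $B_1$ one sets $(\tau,\sigma_0)=(\tau_1,s_0)$. In $B_2$ one sets $(\tau,\sigma_0)=(\tau_2,s_0')$ and adds
\begin{equation}
B_2^{4q}=\tfrac49r_sa^2e^{\tau_2(s_0'-m^2)}\big[1-\tfrac12m_0^2\tau_2(1+m^2\tau_2)\big],\label{B4q}
\end{equation}
where $m_0^2=\langle\bar qg\sigma Gq\rangle/\langle\bar qq\rangle$.

Matching the two sides gives $\lambda_i^2=3e^{-h}B_i/(128\pi^4)$ and $\lambda_1\lambda_2F=3e^{-h}B_F/(128\pi^4)$. Hence
\begin{equation}
\boxed{\,F(q^2)=\frac{B_F(q^2)}{\sqrt{B_1B_2}}\,},\qquad F=f_1,f_2,f_3,g_1,g_2,g_3 .\label{SR}
\end{equation}
By Eq.~(\ref{sx}), these expressions continue analytically from $q^2<0$ up to $q^2=m^2/\xb$. The physical range ends at $\Delta^2=1.33$~GeV$^2$, below both this point and the quark threshold $m^2$. No fit function is needed to reach it.

A solvable case supports the prescription (\ref{match}). Consider a $d$-dimensional oscillator whose frequency changes from $\omega_1$ to $\omega_2$. Its thresholds scale as $\omega_i$, so Eq.~(\ref{match}) gives $\tau_i\propto1/\omega_i$. The free terms of the three correlation functions are then a common constant times $\tau_1^{-d/2}$, $\tau_2^{-d/2}$ and $\tau^{-d/2}$. Equation~(\ref{SR}) returns $[2\sqrt{\omega_1\omega_2}/(\omega_1+\omega_2)]^{d/2}$, which is the exact overlap of the ground states. In QCD duality remains an assumption, and we test it below.

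\section{Numerical analysis of the form factors}\label{S3}

The inputs are collected in Table~\ref{T1}. The ranges of $m_c$, $\langle\bar uu\rangle$, $m_0^2$ and the gluon condensate are those of Ref.~\cite{SWZ}, so that the errors can be compared. We omit the terms of order $m_sm_0^2$ and vary Eq.~(\ref{B4q}) by $50\%$ to allow for them and for violations of factorization.

\begin{table}[h]
\caption{Input parameters.}\label{T1}
\begin{ruledtabular}
\begin{tabular}{llll}
$M_1$ & $3.6216$ GeV \cite{PDG} & $\langle\bar uu\rangle$ & $-(0.24\pm0.01)^3$ GeV$^3$\\
$M_2$ & $2.4677$ GeV \cite{PDG} & $r_s$ & $0.8\pm0.1$\\
$m_c$ & $1.35\pm0.10$ GeV & $m_0^2$ & $0.8\pm0.2$ GeV$^2$\\
$m_s$ & $0.12\pm0.02$ GeV & $\langle\alpha_sG^2/\pi\rangle$ & $0.012\pm0.004$ GeV$^4$\\
$|V_{cs}|$ & $0.974$ & $\Xi_{cc}^{++}$ lifetime & $256\pm27$ fs \cite{PDG}
\end{tabular}
\end{ruledtabular}
\end{table}

We take $s_0=17.5$~GeV$^2$, $s_0'=9.5$~GeV$^2$ and $h=1.4$. Each threshold lies about $0.6$~GeV above the ground state. These values give $1/\tau_1=3.13$~GeV$^2$, $1/\tau_2=2.44$~GeV$^2$ and $\xi=0.438$. The two-point sum rules then have pole contributions of about $60\%$ and $50\%$. They return the masses $3.64$ and $2.49$~GeV, close to the measured ones. They also give $\lambda_2=0.026$~GeV$^3$, compared with $0.027$~GeV$^3$ in Ref.~\cite{ZGW}.

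All the integrals reduce to one dimension. Write $Y=Y_0-v$, where
\[
Y_0=\tau(\sigma_0-\xi\xb q^2),\qquad v=\frac{b_1}x+\frac{b_2}y,\qquad b_1=\tau\xi(m^2-\xb q^2),\qquad b_2=\tau m^2 .
\]
With $b=\sqrt{b_1b_2}$, substitute
\begin{equation}
x=\frac{b_1+be^\theta}v,\qquad y=\frac{b_2+be^{-\theta}}v,\qquad dx\,dy=xy\,d\theta\,\frac{dv}v .
\end{equation}
The range is $|\theta|\le\Theta$, where $v=b_1+b_2+2b\cosh\Theta$, and the $\theta$ integrals are elementary. The two-body terms reduce to the same variable after an integration by parts. We evaluated the $\Theta$ integrals by hand, using the four positive nodes of the eight-point Gauss--Legendre rule. For $B_2$ we used five nodes in $\ln y$. An independent grid evaluation of the two leading three-body integrals agrees to $0.2\%$. Table~\ref{T2} lists the separate contributions and Table~\ref{T3} the form factors.

\begin{table}[h]
\caption{Contributions to Eq.~(\ref{B}), in GeV$^6$. A dash marks a term that was not calculated.}\label{T2}
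\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $B_1$ & $B_2$ & $B_{f_1}(0)$ & $B_{g_1}(0)$ & $B_{f_2}(0)$\\\hline
perturbative & 32.4 & 8.02 & 10.44 & 2.80 & $-2.70$\\
quark condensate & 26.3 & 0.92 & 9.63 & 2.70 & $-3.74$\\
gluon condensate & 0.06 & 0.51 & $-0.03$ & -- & --\\
mixed condensate & $-3.2$ & 0 & $-0.67$ & $-0.28$ & 1.08\\
four-quark & 0 & 1.76 & 0 & 0 & 0\\\hline
total & 55.6 & 11.2 & 19.4 & 5.23 & $-5.35$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{Central values of the form factors.}\label{T3}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$q^2$ & $f_1$ & $g_1$ & $f_2=g_2$ & $f_3$ & $g_3$\\\hline
$0$ & 0.776 & 0.209 & $-0.214$ & $-0.83$ & $-1.24$\\
$\Delta^2/2$ & 0.989 & 0.244 & $-0.266$ & $-1.16$ & $-1.63$\\
$\Delta^2$ & 1.310 & 0.288 & $-0.340$ & $-1.76$ & $-2.25$
\end{tabular}
\end{ruledtabular}
\end{table}

The gluon condensate changes $B_{f_1}(0)$ by only $0.2\%$. This results from a cancellation: the terms with $E_1$, $E_0$ and $E_{-1}$ give $+0.39$, $-0.59$ and $+0.17$~GeV$^6$. We neglect this condensate in the other three-point numerators. The mixed condensate is below $4\%$ of $B_{f_1}$ at all three values of $q^2$.

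Table~\ref{T4} gives the first-order response to each parameter, obtained from $E_k'=E_{k-1}$. It shows where the gain in precision comes from. At fixed residues, a shift of $0.1$~GeV in $m_c$ moves $f_1(0)$ by $45\%$. In Eq.~(\ref{SR}) it moves $f_1(0)$ by $5\%$. The entries of the last column add in quadrature to $8.7\%$. We use this relative error for the common normalization of the form factors over the whole range.

\begin{table}[h]
\caption{Linearized relative changes, in percent. Equation~(\ref{match}) is maintained in every row.}\label{T4}
\begin{ruledtabular}
\begin{tabular}{lrrrr}
Variation & $\lambda_1\lambda_2f_1(0)$ & $\lambda_1^2$ & $\lambda_2^2$ & $f_1(0)$\\\hline
$m_c+0.10$ GeV & $-45$ & $-52$ & $-27$ & $-5.3$\\
$\sqrt{s_0}+0.1$ GeV & 3.0 & 8.9 & 0 & $-1.4$\\
$\sqrt{s_0'}+0.1$ GeV & 10.1 & 0 & 11.5 & 4.3\\
$h+0.3$ & $-3.9$ & $-0.7$ & $-1.1$ & $-3.0$\\
$|\langle\bar uu\rangle|^{1/3}+0.01$ GeV & 5.8 & 5.2 & 5.0 & 0.7\\
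$m_0^2+0.2$ GeV$^2$ & $-0.9$ & $-1.4$ & $-1.6$ & 0.6\\
$\langle\alpha_sG^2/\pi\rangle+0.004$ GeV$^4$ & $-0.1$ & 0.0 & 1.5 & $-0.8$\\
$m_s+0.02$ GeV & 1.5 & 0 & 1.4 & 0.8\\
$r_s+0.1$ & 0 & 0 & 1.3 & $-0.6$\\
$B_2^{4q}\times1.5$ & 0 & 0 & 7.9 & $-3.9$
\end{tabular}
\end{ruledtabular}
\end{table}

Parameter variations do not measure radiative corrections or violations of duality. Nor do they measure the end-point effects that trouble heavy-to-light three-point sum rules \cite{BB}. To estimate these, we apply Eqs.~(\ref{match}) and (\ref{SR}) to two $c\to s$ transitions known from lattice QCD. In both we keep the inputs above, set $h=1.4$, place each threshold $0.6$~GeV above the hadron mass, and omit the gluon condensate.

The first is $B_c\to B_s$, which also takes a doubly heavy hadron to a singly heavy one. For pseudoscalar currents the kernel is $\frac14\Tr[W_{12}W_{21'}]$ with $m_2=m_b$. This gives $B=\int dx\,[w/\tau]_Y$ with
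\begin{equation}
w=\frac{(my+m_bx)(m_sy+m_bx)}{xy}+\frac1\tau+\xi\xb q^2\frac yx .
\end{equation}
The two-point functions follow by equating the two active masses. The one for $B_s$ also contains the standard condensate term
\[
\tfrac23m_br_sa\,e^{\tau_2(s_0'-m_b^2)}\Big[1-\frac{m_s}{2m_b}(1+m_b^2\tau_2)+\frac{m_0^2\tau_2}2\Big(1-\frac{m_b^2\tau_2}2\Big)\Big].
\]
We take $m_b=4.5$~GeV, which reproduces both meson masses to about $2\%$. In GeV$^4$, the two-point functions are $393$ and $158$, and the three-point function is $174$ at $q^2=0$ and $233$ at zero recoil. Thus $f_+=0.70$ and $0.93$ at these points. The lattice values are $0.62$ and $0.91$ \cite{HPQCD}. The deviations are $13\%$ and $2\%$, and the integrated rate is about $19\%$ too high.

The second test is $\Lambda_c\to\Lambda$. It is cruder, since we set $m_s=0$ and keep only the perturbative and leading four-quark terms. In this limit the form factor is $\sqrt{2/3}$ times the one between the currents $(s^TC\gamma_5u)c$ and $(s^TC\gamma_5u)s$. Both spectators are massless, and the three-point weight is $(3xy+2xz)/\tau$. The initial and final two-point weights are $w_2^{(0)}$ and $P/\tau$. The four-quark terms are $5$, $4$ and $7$ times $a^2e^Y/9$, respectively, with the uncondensed quark carrying all the momentum. We obtain
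\[
f_1(0)=\sqrt{\tfrac23}\;\frac{4.51}{\sqrt{6.36\times4.46}}=0.69,
\]
which is $8\%$ above the lattice value $0.64$ \cite{Meinel}.

On this evidence we assign a method error of $10\%$ to the form factors:
\begin{equation}
f_1(0)=0.78\pm0.07_{\rm par}\pm0.08_{\rm meth}.
\end{equation}
The second error is an estimate and not a bound. Both tests lie above the lattice, so our value may also be somewhat high. We have not rescaled it.

\section{Decay width and branching ratio}\label{S4}

The helicity form factors that correspond to Eq.~(\ref{ff}) are
\begin{align}
f_+&=f_1-\frac{q^2f_2}{M_1\Sigma},&f_\perp&=f_1-\frac{\Sigma f_2}{M_1},&f_0&=f_1+\frac{q^2f_3}{M_1\Delta},\notag\\
g_+&=g_1+\frac{q^2g_2}{M_1\Delta},&g_\perp&=g_1+\frac{\Delta g_2}{M_1},&g_0&=g_1-\frac{q^2g_3}{M_1\Sigma}.\label{hel}
\end{align}
With $t=q^2/\Delta^2$, $t_\ell=m_\ell^2/\Delta^2$ and $\epsilon=\Delta^2/\Sigma^2$, the standard helicity formula for the width \cite{WYZ,SWZ} reads
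\begin{align}
\Gamma&=\Gamma_0\int_{t_\ell}^1dt\,\sqrt{(1-t)(1-\epsilon t)}\,\Big(1-\frac{t_\ell}t\Big)^2\Big[\Big(1+\frac{t_\ell}{2t}\Big){\cal A}+\frac{3t_\ell}{2t}{\cal S}\Big],\label{width}\\
{\cal A}&=(1-t)(f_+^2+2\epsilon tf_\perp^2)+(1-\epsilon t)(g_+^2+2tg_\perp^2),\qquad
{\cal S}=(1-\epsilon t)f_0^2+(1-t)g_0^2,\notag\\
\Gamma_0&=\frac{G_F^2|V_{cs}|^2\Delta^5\Sigma^3}{192\pi^3M_1^3}=2.11\times10^{-13}~{\rm GeV}.\notag
\end{align}
We interpolate each column of Table~\ref{T3} by a parabola. In the electron channel, the terms with $f_+$, $f_\perp$, $g_+$ and $g_\perp$ contribute $0.326$, $0.016$, $0.027$ and $0.014$ to the integral. Thus $85\%$ of the rate comes from $f_+$, which differs from $f_1$ by less than $2\%$. The mean $q^2$ is $0.47$~GeV$^2$, well below the quark threshold.

The lattice tests above concern only the vector current. For the axial current we use heavy quark spin symmetry, which requires $f_0=3g_\perp$ at zero recoil in the limit $m_c\to\infty$ \cite{AHN}. We find $0.75$ and $0.54$ for the two sides. We therefore give the axial form factors an additional error of $30\%$. It changes the width by $6\%$ and is included in the method error in Table~\ref{T5}.

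\begin{table}[h]
\caption{Widths in $10^{-14}$~GeV and branching ratios in percent. Our errors are parametric and methodological, in that order. The lifetime adds $\pm0.3$ to our branching ratios. The last row is as quoted in Ref.~\cite{TAM}.}\label{T5}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $\Gamma_e$ & $\Gamma_\mu$ & $Br_e$ & $Br_\mu$\\\hline
This work & $8.1\pm1.4\pm1.7$ & $7.8\pm1.3\pm1.6$ & $3.1\pm0.5\pm0.7$ & $3.0\pm0.5\pm0.6$\\
Ref.~\cite{TAM} & $7.20^{+0.77}_{-0.59}$ & $7.01^{+0.66}_{-0.35}$ & $2.80^{+0.49}_{-0.13}$ & $2.72^{+0.47}_{-0.13}$\\
Ref.~\cite{SWZ} & $7.72\pm3.70$ & $7.72\pm3.70$ & $3.00\pm1.44$ & $3.00\pm1.44$\\
Ref.~\cite{WYZ} & 12.8 & 12.8 & 5.84 & 5.84
\end{tabular}
\end{ruledtabular}
\end{table}

Our width agrees with Ref.~\cite{SWZ}, and its parametric error is smaller by a factor of $2.8$. With the method error added in quadrature, the total is $27\%$. The normalization cancels between the lepton channels, and we find
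\begin{equation}
\Gamma_\mu/\Gamma_e=0.962\pm0.007 .
\end{equation}
This error comes from varying $f_3$ and $g_3$, our least reliable form factors, by $50\%$.

The comparison with Ref.~\cite{TAM} needs a change of basis. Its form factors $F_i$ and $G_i$ multiply $\gamma_\mu$, $p_\mu/M_1$ and $p'_\mu/M_2$, whereas the helicity amplitudes printed there belong to the basis of Eq.~(\ref{ff}). The Gordon identity gives $f_\perp=F_1$, $g_\perp=G_1$ and
\begin{equation}
f_1=F_1+\frac\Sigma2\Big(\frac{F_2}{M_1}+\frac{F_3}{M_2}\Big),\qquad
g_1=G_1-\frac\Delta2\Big(\frac{G_2}{M_1}+\frac{G_3}{M_2}\Big).
\end{equation}
The values of Ref.~\cite{TAM} correspond to $f_1(0)=0.96\pm0.39$ if their errors are uncorrelated. This is consistent with our result, and its error is almost four times our total error. After this conversion, its central fit functions give $\Gamma_e\simeq12\times10^{-14}$~GeV in Eq.~(\ref{width}). We could not reproduce the quoted width from them.

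\section{Conclusion}\label{S5}

We have expressed the six $\Xi_{cc}^{++}\to\Xi_c^+$ form factors through the ratio (\ref{SR}). The residues cancel in it, together with most of the dependence on the charm mass and the quark condensate. For $f_1(0)$ we have calculated all leading-order terms through dimension five. The branching ratios are $3.1\%$ and $3.0\%$ in the electron and muon channels. The parametric error of the width falls from $48\%$ to $17\%$, and comparison with lattice QCD in two related transitions indicates a method error of about $20\%$.

The method error is now the larger one. The calculation is of leading order in $\alpha_s$, uses one pair of currents, and leaves the negative-parity states in the continuum. Further progress will need radiative corrections or a lattice calculation. The predictions can be tested by a measurement of the muon channel at LHCb.

\section*{Appendix: The gluonic contributions}

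We use the fixed-point gauge \cite{NSVZ} with its origin at the $\Xi_{cc}$ vertex, and set $m_s=0$. One gluon on line $i$ gives $-\frac g4G_{\mu\nu}V_i^{\mu\nu}$, where
\[
V_i^{\mu\nu}=\frac{\{\sigma^{\mu\nu},\ks_i+m_i\}}{(k_i^2-m_i^2)^2}.
\]
Two gluons on a charm line give $\frac1{12}\langle g^2G^2\rangle\,m(k^2+m\ks)/(k^2-m^2)^4$. The strange line does not touch the origin, so it also carries the phase $\exp(\frac{ig}2G_{\mu\nu}\partial_{k_{1'}}^\mu\partial_{k_1}^\nu)$. The full one-gluon insertion on the active line $X$ is therefore
\begin{equation}
V_X^{\mu\nu}=V_{1'}^{\mu\nu}\ns\Gamma S_1+S_{1'}\ns\Gamma V_1^{\mu\nu}-2i\,\partial^{[\mu}S_{1'}\,\ns\Gamma\,\partial^{\nu]}S_1 ,\label{VX}
\end{equation}
where the antisymmetrization includes a factor $\frac12$. The color factor $t^A\cdot t^A$ is $-\frac23$ between different lines and $\frac43$ along one line.

A pole of order $r+1$ is generated by $d_i^r/r!$, where $d_i$ differentiates the cut diagram with respect to the on-shell value of $k_i^2$. On the Borel exponential,
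\[
d_1\to-\xi\tau/x,\qquad d_{1'}\to-\xb\tau/x,\qquad d_2\to-\tau/y,\qquad d_3\to-\tau/z .
\]
The weights are $w_{f_1}=\langle\Tr[\ns N]\rangle/(8x)$ and $w_{g_1}=\langle\Tr[\ns\gamma_5N]\rangle/(8x)$. The Dirac algebra uses $\sigma_{\mu\nu}O\sigma^{\mu\nu}=0$ for any odd product $O$ of $\gamma$ matrices, and $\sigma_{\mu\nu}\slashed a\slashed b\sigma^{\mu\nu}=16\,a\cdot b-4\slashed a\slashed b$.

\emph{Dimension five.} There are two kinds of correction to the quark condensate term. In the first, $\tilde S_3\to-\sigma_{\mu\nu}$ and either $X$ or $S_2$ is replaced by $m_0^2V^{\mu\nu}/96$. In the second, the nonlocality of the condensate gives $S_2\to-(m_0^2/16)\Box_{k_2}S_2$. For $\Gamma=1$, the phase term of Eq.~(\ref{VX}) contracted with $\sigma_{\mu\nu}$ is
\[
4\ns+4d_1\ks_1\ns(\ks_1+m)-4d_{1'}\ks_{1'}\ns\ks_{1'}+8d_1d_{1'}(k_1\cdot k_{1'})\ks_{1'}\ns(\ks_1+m).
\]
With $\Omega=(m^2-q^2)d_1d_{1'}$, the contributions to $-96w^{(5)}/m_0^2$ are
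\[
\begin{array}{l|c|c|c}
 & f_1\ (\times m) & g_1\ (\times m) & f_2=g_2\ (\times{-M_1})\\\hline
\text{line }1' & 12(2y+x)d_{1'} & 12xd_{1'} & 12\xi yd_{1'}\\
\text{line }1 & (64y+4x)d_1 & (4x-16y)d_1 & -(8\xb+4\xi)yd_1\\
\text{phase} & 4(2y+x)(2d_1+\Omega)+8yd_{1'} & 4x(2d_1+\Omega) & 4y[(\xi-\xb)d_1+\xi\Omega]\\
\text{line }2 & 24xd_2 & (24x+8y)d_2 & 12\xi yd_2\\
\text{nonlocality} & 24(2y+x)m^2d_2^2-48yd_2 & 24xm^2d_2^2 & 24\xi y(m^2d_2^2-d_2)
\end{array}
\]
Let $\Lambda=\tau^2[6m^2/y^2+\xi\xb(m^2-q^2)/x^2]$. The column sums, and the corresponding two-point weight, are
\begin{align}
w^{(5)}_{f_1}&=\frac{m_0^2m}{24}\Big\{\tau\Big[(8+12\xi)\frac yx+\frac{6x}y-9\Big]-(2y+x)\Lambda\Big\},\notag\\
w^{(5)}_{g_1}&=\frac{m_0^2m}{24}\Big\{\tau\Big[5-4\xi\frac yx+\frac{6x}y\Big]-x\Lambda\Big\},\notag\\
w^{(5)}_{f_2}&=w^{(5)}_{g_2}=\frac{m_0^2M_1\xi}{24}(3\tau+y\Lambda),\notag\\
w^{(5)}_1&=\frac{m_0^2m}{24}\Big\{\tau\Big[\frac{30y}x+\frac{6x}y-24\Big]-\frac{6m^2\tau^2(5y+x)}{y^2}\Big\}.
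\end{align}

The Ward identity checks the phase term. If line $1'$ is given the mass $m$ and $q^2=0$, the first three $f_1$ entries become $(96y+12x)d_{1'}$, $(92y+4x)d_1$ and $(28y+8x)d_1+24yd_{1'}$. Their sum is $12(10y+x)(d_1+d_{1'})$, which is the two-point insertion on line $1$. The identity fails without the phase.

\emph{Dimension four.} Set $q_\perp=0$, $c_4=\langle g^2G^2\rangle/1152$ and $d=d_1+d_{1'}$. Introduce the null vector $k=k_1-nk_1^2/(2x)=k_{1'}-nk_{1'}^2/(2x)$. Up to terms that drop out of $\Tr[\ns N]$, Eq.~(\ref{VX}) becomes
\begin{equation}
V_X^{\mu\nu}=2xd\{\sigma^{\mu\nu},\ks\}+\{\sigma^{\mu\nu},\ns\}+2md_1\ks\ns\sigma^{\mu\nu}+im^2d_1n^{[\mu}\big(8d_{1'}k^{\nu]}\ks-4\gamma^{\nu]}\big).
\end{equation}
Each pair of distinct lines among $X$, $2$ and $3$ contributes $-c_4V^{\mu\nu}\otimes V_{\mu\nu}$, with $\tilde V_3=-V_3$.

There are four second-order terms on the active line. With $X_0=\ks\ns\ks$ and $Z=X_0+(k_1^2+k_{1'}^2)\ns$, they are, in units of $c_4$ and with the same omissions,
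\[
\begin{array}{ll}
\text{two gluons on line }1: & 16m^2d_1^3X_0,\\
\text{one gluon on each of }1,1': & 16d_1d_{1'}Z+64mxd_1d_{1'},\\
\text{one gluon and the phase}: & 64mxd_1^2,\\
\text{phase at second order}: & (32m^2d_1^2d_{1'}+16m^2d_1d_{1'}^2+8m^4d_1^2d_{1'}^2)X_0-16d_1d_{1'}Z .
\end{array}
\]
The terms with $Z$ cancel, as the Ward identity requires for a massless line. The sum is $(16m^2d_1d^2+8m^4d_1^2d_{1'}^2)X_0+64mxd_1d$.

The remaining traces are linear in the scalar products. By Eq.~(\ref{cov}),
\[
\langle2k_i\cdot k_j\rangle=\frac{x_i+x_j}\tau+k_i^2\frac{x_j}{x_i}+k_j^2\frac{x_i}{x_j}.
\]
The limit $k_3^2\to0$ must be taken last, because $(\tau k_3^2/z^2)e^{-\tau k_3^2/z}\to\delta(z)$, with $\int_0dz\,\delta(z)=1$. The weight $w^{(4)}_{f_1}/c_4$ at $q^2=0$ is then the sum of
\begin{equation}
\begin{array}{ll}
(X,3): & 64\tau y\,\delta(z)+m^2\tau^2(16\xi/x-8\xi^2y/x^2),\\
(2,3): & 16\tau x\,\delta(z)+8m^2\tau^2x/y^2,\\
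(X,2): & -8\tau+8m^2\tau^2z(\xi^2/x^2-1/y^2),\\
(2,2): & -16m^2\tau^2P/y^3,\\
(X,X): & 16m^2\tau^2\xi(2z/x^2-P/x^3)+8m^4\tau^3\xi^2\xb^2P/x^4 .
\end{array}
\end{equation}
For the two-point functions the same rules give
\begin{align}
\frac{w^{(4)}_1}{c_4}&=\tau\big[(64y+16x)\delta(z)-8\big]+m^2\tau^2\Big[\frac{56y-8z}{x^2}+\frac{8(x-z)}{y^2}+\frac{24}x+\frac{24}y\Big]\notag\\
&\quad+48m^2\tau^2z\Big[\frac1{y^2}+\frac{2y+x}{x^3}\Big]-16m^2\tau^3w_1^{(0)}\Big[\frac1{x^3}+\frac1{y^3}\Big],\label{w41}\\
\frac{w^{(4)}_2}{c_4}&=48\tau y\big[\delta(x)+\delta(z)\big]-32m^2\tau^2\frac{1-y}{y^2}.
\end{align}
The first line of Eq.~(\ref{w41}) collects the pairs of distinct lines. For $m\to0$ it integrates to $60\tau$, while $w_1^{(0)}$ integrates to $5/(24\tau)$. The relative correction is $\langle g^2G^2\rangle\tau^2/4$, which is the known coefficient in the nucleon sum rule \cite{EPT}.

\end{document}
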